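\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\NL}{NL_{\alpha}}
\newcommand{\D}{\mathbf{D}}

\begin{document}
\title[Short proofs for a nonlocal isoperimetric problem on $\mathbb{H}^n$]{Short proofs of existence and nonexistence for a nonlocal isoperimetric problem on $\mathbb{H}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Yang proved that in $\Hn$ the sum of the perimeter and a Riesz energy of exponent $0<\alpha<n$ is minimized at small volume exactly by geodesic balls, and has no minimizer at large volume if $\alpha<2$. We give short proofs of both results. For the first we compare an arbitrary set directly with a ball. An integration along logarithmic spirals bounds its loss of Riesz energy by the oscillation of its normal, which the quantitative isoperimetric inequality bounds in turn by its gain in perimeter. The proof of the second result also covers the endpoint $\alpha=2<n$.
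\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq2$, $\alpha\in(0,n)$ and $\gamma>0$, and let $g$ be the metric of the hyperbolic space $\Hn$. The energy of a measurable set $F\subset\Hn$ is
\begin{equation}\label{Eq-energy}
\En(F)=P(F)+\gamma\NL(F),\qquad \NL(F)=\int_F\int_F\frac{dV_g(x)\,dV_g(y)}{d_g(x,y)^{\alpha}},
\end{equation}
where $P$ is De Giorgi's perimeter. This paper is about the problem
\begin{equation}\label{Eq-problem}
E(m)=\inf\{\En(F):|F|_g=m\}.
\end{equation}

In $\R^3$ with $\alpha=1$, the corresponding energy is that of Gamow's liquid drop \cite{Gamow}. Its two terms compete, since the ball has the least perimeter and the greatest repulsion among sets of a given volume. The following is known in $\R^n$.
\begin{itemize}
\item[(a)] Balls are the only minimizers at small volume. Kn\"upfer and Muratov \cite{KM1,KM2}, Julin \cite{Julin}, and Bonacini and Cristoferi \cite{BC} proved this for various ranges of $n$ and $\alpha$. Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM} proved it for all $0<\alpha<n$.
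\item[(b)] There is no minimizer at large volume if $\alpha\leq2$. See \cite{KM1,KM2,LO,FKN}, and Frank and Nam \cite{FN} for $\alpha=2$.
\item[(c)] The exact threshold between the two regimes was found recently by Chodosh and Gianocca \cite{CG} for $(n,\alpha)=(3,1)$, by Gao and Zhang \cite{GZ} for $n=3$ and $\alpha$ near $1$, and by Luo and Wei \cite{LW} for $(n,\alpha)=(2,1)$.
\end{itemize}

Li and Yang \cite{LY} studied the problem in $\Hn$. Their first theorem is the analogue of (a).

\begin{thm}\label{Thm-ball}
Let $n\geq2$, $0<\alpha<n$ and $\gamma>0$. There is $m_1=m_1(n,\alpha,\gamma)>0$ such that, for $0<m\leq m_1$, the infimum \eqref{Eq-problem} is attained, and the minimizers are exactly the geodesic balls of volume $m$, up to null sets.
\end{thm}

The proof in \cite{LY} follows the scheme of \cite{FFMMM}. It constructs minimizers, shows by regularity theory that they are $C^1$-small graphs over a sphere, and expands both terms of the energy to second order. We replace these steps by one inequality, valid for all sets. Here $B_r$ is a geodesic ball of radius $r$.

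\begin{thm}\label{Thm-deficit}
Let $n\geq2$ and $0<\alpha<n$. There is $C=C(n,\alpha)$ such that, if $0<r\leq1$ and $F\subset\Hn$ has finite perimeter and $|F|_g=|B_r|_g$, then
\begin{equation}\label{Eq-deficit}
\NL(B_r)-\NL(F)\leq C\,r^{n+1-\alpha}\bigl(P(F)-P(B_r)\bigr).
\end{equation}
\end{thm}

The closest earlier argument is that of Julin \cite{Julin}, from whom we take the plan of the proof. He obtained \eqref{Eq-deficit} in $\R^n$ for $\alpha=n-2$ from the inequality of Fusco and Julin \cite{FJ}, by which the isoperimetric deficit controls the oscillation of the normal. His treatment of the nonlocal term uses the positivity of the Newton kernel and a linearization at the ball. This is ill suited to $\alpha\geq n-1$, where the potential of a ball is not Lipschitz.

We proceed differently. We order each pair of points by distance from a center. Up to a small tail, the loss of nonlocal energy is then at most twice the interaction of the \emph{inverted pairs}, whose outer point lies in $F$ and whose inner point does not. The spiral that joins such a pair enters $F$ while moving outwards. At a boundary point, the flux of outward directions that enter $F$ is proportional to $1-\cos\vartheta$, where $\vartheta$ is the angle between the normal and the radial direction. This is exactly the integrand of the oscillation. We have not found this estimate (Lemma \ref{Lem-spiral}) in the literature.

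\begin{rem}
The one deep result that we quote is the hyperbolic form of the Fusco--Julin inequality, due to B\"ogelein, Duzaar and Scheven \cite[Theorem 1.1]{BDS}. It concerns the perimeter alone. The same theorem is an input to \cite{LY}, through its corollary for the Fraenkel asymmetry. We use no result of \cite{LY}.
\end{rem}

The second theorem is the analogue of (b).

\begin{thm}\label{Thm-non}
Let $n\geq2$, $0<\alpha<n$ and $\gamma>0$, and suppose that $\alpha\leq2$. There is $m_2=m_2(n,\alpha,\gamma)$ such that the infimum \eqref{Eq-problem} is not attained for any $m\geq m_2$.
\end{thm}

\begin{rem}
Li and Yang proved this for $\alpha<2$ and left the case $\alpha=2$ open. Our proof adapts the Euclidean argument of Frank and Nam \cite{FN}, which combines the slicing method of Frank, Killip and Nam \cite{FKN} with a density bound from \cite{KM2,LO}. The endpoint is reached because we cut along totally geodesic hyperplanes and apply Crofton's formula, whereas \cite{LY} cuts along horospheres.
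\end{rem}

In \S\ref{Sec-pre} we fix notation and state the results that we quote. In \S\ref{Sec-spiral} we estimate the inverted pairs. Theorems \ref{Thm-deficit} and \ref{Thm-ball} are proved in \S\ref{Sec-ball}. Theorem \ref{Thm-non} is proved in \S\ref{Sec-non}, independently of \S\ref{Sec-spiral} and \S\ref{Sec-ball}.

\section{Preliminaries}\label{Sec-pre}

We write $\partial^*F$ for the reduced boundary of $F$ and $\nu_F$ for its outer unit normal; see \cite{Maggi}. The hyperbolic and Euclidean Hausdorff measures are $H^{n-1}_g$ and $H^{n-1}$, and $\B_R$ is the Euclidean ball $\{|x|<R\}$. Once a point $o\in\Hn$ is chosen, we set $\rho=d_g(o,\cdot)$ and $B_s=B_s(o)$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and $\alpha$.

\subsection{The ball model of $\Hn$}\label{Subsec-model}
Identify $\Hn$ with $\B_1$ so that $o=0$ and $g=\lambda^2\delta$, where $\lambda=2/(1-|x|^2)$. Then $B_{2r}=\B_{\tanh r}$. Since $\lambda\geq2$ everywhere and $\lambda\leq2\cosh^21$ on $B_2$,
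\begin{equation}\label{Eq-model}
d_g(x,y)\geq|x-y|,\qquad dH^{n-1}_g\geq dH^{n-1},\qquad dV_g\leq C\,dx\ \text{ on }B_2.
\end{equation}
The model is conformal, so $\langle\nu_F,\nabla\rho\rangle_g=\nu\cdot x/|x|$, where $\nu$ is the Euclidean outer unit normal of $F$.

\subsection{Isoperimetric inequalities in $\Hn$}
Let $F$ have finite perimeter and $|F|_g=|B_r|_g$. The isoperimetric inequality says that $\D(F):=P(F)-P(B_r)\geq0$. In particular,
\begin{equation}\label{Eq-iso}
P(F)\geq c\,|F|_g^{\frac{n-1}{n}}\qquad\text{if }r\leq1.
\end{equation}
The oscillation $\beta(F;o)$ of $F$ about $o$ is defined by
\[
\beta^2(F;o)=\frac12\int_{\partial^*F}|\nu_F-\nabla\rho|_g^2\,dH_g^{n-1}=\int_{\partial^*F}\bigl(1-\langle\nu_F,\nabla\rho\rangle_g\bigr)\,dH_g^{n-1}.
\]

\begin{thm}[{\cite[Theorem 1.1]{BDS}}]\label{Thm-BDS}
For every $r_0>0$ there is $c(n,r_0)>0$ such that every set $F\subset\Hn$ of finite perimeter with $|F|_g=|B_r|_g$, $0<r\leq r_0$, satisfies
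\[
\D(F)\geq c(n,r_0)\min_{o\in\Hn}\beta^2(F;o).
\]
\end{thm}

We need only $r_0=1$. The following identity is well known; compare \cite{FJ,Julin}.

\begin{lem}\label{Lem-tail}
If $F$ has finite perimeter and $|F|_g=|B_r|_g$, then for every $o\in\Hn$,
\begin{equation}\label{Eq-identity}
\beta^2(F;o)=\D(F)+(n-1)\int_{F\Delta B_r}|\coth\rho-\coth r|\,dV_g.
\end{equation}
In particular, $|F\setminus B_{2r}|_g\leq\sinh(2r)\,\beta^2(F;o)$.
\end{lem}

\begin{proof}
Apply the divergence theorem to $\nabla\rho$, whose divergence is $(n-1)\coth\rho$. Cutting off at $o$ and at infinity costs nothing in the limit, because $n\geq2$ and $|F|_g<\infty$. We obtain
\[
\beta^2(F;o)=P(F)-(n-1)\int_F\coth\rho\,dV_g,\qquad 0=P(B_r)-(n-1)\int_{B_r}\coth\rho\,dV_g.
\]
Since $|F\setminus B_r|_g=|B_r\setminus F|_g$ and $\coth$ is decreasing, subtraction gives \eqref{Eq-identity}. The last claim follows from $\D(F)\geq0$ and $\coth r-\coth2r=1/\sinh2r$.
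\end{proof}

\subsection{Cutting formulas}
These are used only in \S\ref{Sec-non}. A half-space is an open set bounded by a totally geodesic hyperplane. Let $F$ have finite perimeter and coincide with the set of its points of density one. If $A$ is a geodesic ball or a half-space, then
\begin{equation}\label{Eq-cut}
P(F\cap A)+P(F\setminus A)=P(F)+2H_g^{n-1}(F\cap\partial A).
\end{equation}
This follows from \cite[Theorem 16.3]{Maggi}, applied in the ball model.

The set of half-spaces carries a nonzero Radon measure $\mu$ that is invariant under isometries. Crofton's formulas \cite[Chapter 17]{Santalo} state that there are constants $a_n,a_n'>0$ such that, for all points $x,y$ and all Borel sets $F$,
\begin{equation}\label{Eq-Crofton}
\mu\{A:x\in A,\ y\notin A\}=a_n\,d_g(x,y),\qquad \int H_g^{n-1}(F\cap\partial A)\,d\mu(A)=a_n'\,|F|_g.
\end{equation}
Both are consequences of invariance: the first quantity is additive along geodesics, and the second is a locally finite measure in $F$.

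\section{An estimate along logarithmic spirals}\label{Sec-spiral}

This section is purely Euclidean. Put $N(z)=z/|z|$.

\begin{lem}\label{Lem-spiral}
Let $0<\alpha<n$ and $R>0$. If $F\subset\R^n$ has finite perimeter in a neighborhood of $\overline{\B}_R$, with outer unit normal $\nu$, then
\begin{equation}\label{Eq-spiral}
\iint_{|y|<|x|<R}\frac{\chi_F(x)(1-\chi_F(y))}{|x-y|^{\alpha}}\,dx\,dy\leq C R^{n+1-\alpha}\int_{\partial^*F\cap\overline{\B}_R}(1-\nu\cdot N)\,dH^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $R=1$. We first prove that every smooth function $u$ on $\overline{\B}_1$ satisfies
\begin{equation}\label{Eq-smooth}
\iint_{|y|<|x|<1}\frac{(u(x)-u(y))_+}{|x-y|^{\alpha}}\,dx\,dy\leq C\int_{\B_1}\bigl(|\nabla u|+N\cdot\nabla u\bigr)\,dz.
\end{equation}

\emph{Step 1: joining $y$ to $x$.} Identify $\R^n\setminus\{0\}$ with the Riemannian product $Z=\R\times\mathbb{S}^{n-1}$ by $(t,\theta)\mapsto e^t\theta$, and put $U(t,\theta)=u(e^t\theta)$. Let $p\in Z$ correspond to $y$. Almost every $x$ with $|y|<|x|<1$ corresponds to $\exp_pv$ for a unique vector
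\[
v=(a,\xi)\in T_pZ,\qquad a>0,\quad|\xi|<\pi.
\]
The Jacobian of $\exp_p$ at $v$ is $(\sin|\xi|/|\xi|)^{n-2}\leq1$, so $dx\,dy\leq|x|^n|y|^n\,dv\,dp$. The geodesic $s\mapsto\exp_p(sv)$, $0\leq s\leq1$, corresponds to a logarithmic spiral $z(s)$ from $y$ to $x$, along which $|z(s)|=e^{sa}|y|$ increases. We have
\[
\frac{|x-y|^2}{|x|^2}=(1-e^{-a})^2+4e^{-a}\sin^2\frac{|\xi|}{2}\geq c\min\{1,|v|^2\},
\]
as one sees by treating $a\geq1$ and $a<1$ separately. Also $|x|^{n-\alpha}\leq1$, $|y|\leq|z(s)|$ and $|y|\leq e^{-a}\leq e^{\pi-|v|}$. Hence, for every $s\in[0,1]$,
\begin{equation}\label{Eq-weight}
\frac{|x|^n|y|^n}{|x-y|^{\alpha}}\leq C\,|z(s)|^{n-1}k(|v|),\qquad k(\tau):=e^{-\tau}(1+\tau^{-\alpha}).
\end{equation}

\emph{Step 2: integrating over the spirals.} For $p=(t,\theta)\in Z$ and $v=(a,\xi)\in T_pZ$, define
\[
\Psi(p,v)=e^{(n-1)t}\,k(|v|)\,\langle\nabla U(p),v\rangle_+\quad\text{if }t<0\text{ and }a>0,
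\]
and $\Psi(p,v)=0$ otherwise. The geodesic flow $\varphi_s$ on $TZ$ preserves $a$ and $|v|$. By Liouville's theorem it also preserves the measure $dv\,dp$. Write $u(x)-u(y)$ as the integral of the derivative of $u$ along the spiral, and use \eqref{Eq-weight}. This shows that the left side of \eqref{Eq-smooth} is at most
\begin{equation}\label{Eq-Liouville}
C\int_0^1\int_{TZ}\Psi(\varphi_s(p,v))\,dv\,dp\,ds=C\int_{TZ}\Psi(p,v)\,dv\,dp.
\end{equation}
The integral in $v$ can be computed. For $\zeta\in\R^n$ and a unit vector $\omega$,
\begin{equation}\label{Eq-flux}
\int_{\{v\cdot\omega>0\}}(\zeta\cdot v)_+\,k(|v|)\,dv=\kappa\,(|\zeta|+\zeta\cdot\omega),\qquad\kappa=\frac14\int_{\R^n}|v_1|\,k(|v|)\,dv<\infty.
\end{equation}
Indeed, $(\zeta\cdot v)_+=\frac12|\zeta\cdot v|+\frac12\zeta\cdot v$. The first term is even in $v$ and contributes $\kappa|\zeta|$. The second contributes $\kappa\,\zeta\cdot\omega$, by the symmetry of the domain about $\omega$. Taking $\zeta=\nabla U(p)$ and $\omega=\partial_t$, we find
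\[
\int_{TZ}\Psi\,dv\,dp=\kappa\int_{\{t<0\}}e^{(n-1)t}\bigl(|\nabla U|+\partial_tU\bigr)\,dp=\kappa\int_{\B_1}\bigl(|\nabla u|+N\cdot\nabla u\bigr)\,dz,
\]
because $|\nabla U|=e^t|\nabla u|$, $\partial_tU=e^tN\cdot\nabla u$ and $dz=e^{nt}dp$. This proves \eqref{Eq-smooth}.

\emph{Step 3: passing to sets.} Let $u_\varepsilon=\eta_\varepsilon*\chi_F$, where $\eta_\varepsilon\geq0$ is a standard mollifier supported in $\B_\varepsilon$. For small $\varepsilon$ and $x\in\B_1$ we have $\nabla u_\varepsilon(x)=-\int_{\partial^*F}\eta_\varepsilon(x-z)\nu(z)\,dH^{n-1}(z)$, and so
\[
\bigl(|\nabla u_\varepsilon|+N\cdot\nabla u_\varepsilon\bigr)(x)\leq\int_{\partial^*F}\eta_\varepsilon(x-z)\bigl(1-\nu(z)\cdot N(x)\bigr)\,dH^{n-1}(z).
\]
Thus the integral on the right of \eqref{Eq-smooth} for $u=u_\varepsilon$ is at most
\[
\int_{\partial^*F\cap\B_{1+\varepsilon}}\bigl(1-\nu\cdot(\eta_\varepsilon*N)\bigr)\,dH^{n-1}.
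\]
As $\varepsilon\to0$, this tends to the integral on the right of \eqref{Eq-spiral} by dominated convergence. Since $u_\varepsilon\to\chi_F$ almost everywhere, Fatou's lemma on the left side finishes the proof.
\end{proof}

\begin{rem}
The use of Liouville's theorem in \eqref{Eq-Liouville} is a standard device of integral geometry; see \cite{Santalo}, and \cite{BBN} for its application to nonlocal perimeters on manifolds. What matters here is that every path moves outwards, which produces the cancellation in \eqref{Eq-flux}. For a nearly spherical set, the left side of \eqref{Eq-spiral} plays the role of the fractional seminorm in the expansions of \cite{FFMMM,LY}.
\end{rem}

\section{Minimality of geodesic balls}\label{Sec-ball}

\begin{proof}[Proof of Theorem \ref{Thm-deficit}]
By Theorem \ref{Thm-BDS}, choose $o$ so that $\beta^2:=\beta^2(F;o)\leq C\,\D(F)$. Let
\[
w(s)=\int_{B_s}d_g(x,y)^{-\alpha}\,dV_g(y),\qquad x\in\partial B_s,
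\]
be the potential of a ball on its own boundary. The function $w$ is increasing, since a ball contains a smaller ball tangent to it at any given boundary point. From $B_r\subset B_{2r}(x)$ for $x\in\partial B_r$ we get
\begin{equation}\label{Eq-w}
w(r)\leq C\int_0^{2r}s^{-\alpha}\sinh^{n-1}s\,ds\leq Cr^{n-\alpha}.
\end{equation}

Put $G=F\cap B_{2r}$. By symmetry, $\NL(G)$ is twice the integral over the pairs $x,y\in G$ with $\rho(y)<\rho(x)$. For fixed $x$, the point $y$ then ranges over $B_{\rho(x)}$ with $B_{\rho(x)}\setminus F$ removed. Therefore
\[
\NL(G)=2\int_Gw(\rho)\,dV_g-2J,\qquad J:=\iint_{\rho(y)<\rho(x)<2r}\frac{\chi_F(x)(1-\chi_F(y))}{d_g(x,y)^{\alpha}}\,dV_g(x)\,dV_g(y).
\]
In the same way, $\NL(B_r)=2\int_{B_r}w(\rho)\,dV_g$. Now $w(\rho)\leq w(r)$ on $B_r\setminus G$ and $w(\rho)\geq w(r)$ on $G\setminus B_r$. Since $\NL(F)\geq\NL(G)$ and $|B_r|_g-|G|_g=|F\setminus B_{2r}|_g$, it follows that
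\begin{equation}\label{Eq-split}
\NL(B_r)-\NL(F)\leq2w(r)\,|F\setminus B_{2r}|_g+2J.
\end{equation}

The first term on the right is at most $Cr^{n+1-\alpha}\beta^2$, by \eqref{Eq-w} and Lemma \ref{Lem-tail}. For the second, pass to the ball model of \S\ref{Subsec-model} and apply Lemma \ref{Lem-spiral} with $R=\tanh r\leq r$. By \eqref{Eq-model} and conformality,
\[
J\leq C\iint_{|y|<|x|<R}\frac{\chi_F(x)(1-\chi_F(y))}{|x-y|^{\alpha}}\,dx\,dy\leq Cr^{n+1-\alpha}\beta^2.
\]
Together with $\beta^2\leq C\,\D(F)$, this proves \eqref{Eq-deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-ball}]
Let $C$ be the constant in \eqref{Eq-deficit}. Choose $r_1\in(0,1]$ with $C\gamma r_1^{n+1-\alpha}\leq\frac12$, and put $m_1=|B_{r_1}|_g$. Let $|F|_g=|B_r|_g\leq m_1$. We may assume that $P(F)<\infty$, and then \eqref{Eq-deficit} gives
\[
\En(F)-\En(B_r)\geq\tfrac12\D(F)\geq0.
\]
So $B_r$ is a minimizer. If $F$ is also one, then $\D(F)=0$. By Theorem \ref{Thm-BDS} and \eqref{Eq-identity}, $F$ then agrees with some $B_r(o)$ up to a null set.
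\end{proof}

\begin{rem}
The only constant above that degenerates with $\alpha\in(0,n)$ is the one in \eqref{Eq-w}, so \eqref{Eq-deficit} holds with $C=C(n)/(n-\alpha)$. Hence $m_1$ can be chosen uniformly for $\alpha\leq\bar\alpha<n$ and $\gamma\leq\bar\gamma$, as noted in \cite{LY}. With $1/\rho$ in place of $\coth\rho$ and \cite{FJ} in place of Theorem \ref{Thm-BDS}, the same argument proves statement (a) of the introduction for all $0<\alpha<n$.
\end{rem}

\section{Nonexistence for large volumes}\label{Sec-non}

We begin with two comparisons. The map used in the second is, up to an isometry, the transformation $\Phi_\lambda$ of \cite{LY}.

\begin{lem}\label{Lem-compare}
There is $K=K(n,\alpha,\gamma)$ such that $E(m)\leq Km$ for $m\geq1$. Moreover, if $|F|_g\leq m$, then $\En(F)\geq(|F|_g/m)^2E(m)$.
\end{lem}

\begin{proof}
Take $\lceil m\rceil\leq2m$ equal balls of total volume $m$, and let their mutual distances tend to infinity. This gives the first claim, with $K$ equal to twice the energy of a ball of unit volume.

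For the second, assume that $|F|_g>0$ and $P(F)<\infty$, and define $t\geq1$ by $t^{n-1}=m/|F|_g$. In the upper half-space model $g=x_n^{-2}\delta$, the map $T(x',x_n)=(tx',x_n)$ multiplies volume by $t^{n-1}$ and satisfies $g\leq T^*g\leq t^2g$. Thus it does not decrease distances, and it multiplies perimeter by at most $t^{n-1}$. Hence $E(m)\leq\En(TF)\leq t^{2(n-1)}\En(F)$.
\end{proof}

From now on $\Omega$ is a minimizer of volume $m\geq1$, identified with the set of its points of density one. In particular, $|\Omega\cap B_s(x)|_g>0$ for all $x\in\Omega$ and $s>0$. The next two lemmas are hyperbolic versions of estimates in \cite{KM2,LO} and \cite{FKN}, respectively. The first also appears in \cite{LY}.

\begin{lem}\label{Lem-density}
There is $c_0=c_0(n,\alpha,\gamma)>0$ such that $|\Omega\cap B_1(x)|_g\geq c_0$ for all $x\in\Omega$. In particular, $\Omega$ is bounded.
\end{lem}

\begin{proof}
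Let $V(s)=|\Omega\cap B_s(x)|_g>0$. This function is absolutely continuous on $[0,1]$, and $V'(s)=H_g^{n-1}(\Omega\cap\partial B_s(x))$ almost everywhere. Lemma \ref{Lem-compare} and \eqref{Eq-cut} give
\[
E(m)-2KV\leq\Bigl(1-\frac Vm\Bigr)^2E(m)\leq\En(\Omega\setminus B_s(x))\leq E(m)-P(\Omega\cap B_s(x))+2V'.
\]
By \eqref{Eq-iso}, $cV^{\frac{n-1}n}\leq2V'+2KV$ for almost every $s\in(0,1)$. Choose $s_0\in(0,1]$ with $4K|B_{s_0}|_g^{1/n}\leq c$. Then $(V^{1/n})'\geq c/(4n)$ almost everywhere on $(0,s_0)$, so $V(1)\geq(cs_0/(4n))^n=:c_0$. An unbounded $\Omega$ would contain the centers of infinitely many disjoint unit balls, and so would have infinite volume.
\end{proof}

\begin{lem}\label{Lem-slice}
If $A$ is a geodesic ball or a half-space, then
\begin{equation}\label{Eq-slice}
\gamma\int_{\Omega\cap A}\int_{\Omega\setminus A}\frac{dV_g(y)\,dV_g(x)}{d_g(x,y)^{\alpha}}\leq H_g^{n-1}(\Omega\cap\partial A).
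\end{equation}
\end{lem}

\begin{proof}
Both pieces of $\Omega$ are bounded. Sending one of them to infinity by isometries shows that $\En(\Omega)\leq\En(\Omega\cap A)+\En(\Omega\setminus A)$. By \eqref{Eq-cut}, this is \eqref{Eq-slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-non}]
Write $m=|B_r|_g$. We have to bound $r$ in terms of $n$, $\alpha$ and $\gamma$. Integrating \eqref{Eq-slice} over all half-spaces and using \eqref{Eq-Crofton}, we get
\[
\gamma a_n\int_\Omega\int_\Omega d_g(x,y)^{1-\alpha}\,dV_g(y)\,dV_g(x)\leq a_n'\,m.
\]
So there is a point $x\in\Omega$ with $\int_\Omega d_g(x,y)^{1-\alpha}\,dV_g(y)\leq a_n'/(\gamma a_n)$.

For $0<s<r$, both $\Omega\cap B_s(x)$ and $\Omega\setminus B_s(x)$ have positive volume. By \eqref{Eq-slice}, $\Omega$ therefore meets $\partial B_s(x)$. For each integer $1\leq j<r/2$, choose $x_j\in\Omega$ with $d_g(x,x_j)=2j$. The balls $B_1(x_j)$ are disjoint. For $y\in B_1(x_j)$ we have $1\leq d_g(x,y)\leq3j$, and hence $d_g(x,y)^{1-\alpha}\geq1/(3j)$, because $\alpha\leq2$. Lemma \ref{Lem-density} now yields
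\[
\frac{c_0}{3}\sum_{1\leq j<r/2}\frac1j\leq\int_\Omega d_g(x,y)^{1-\alpha}\,dV_g(y)\leq\frac{a_n'}{\gamma a_n}.
\]
Since the harmonic series diverges, this bounds $r$, and with it $m$.
\end{proof}

\end{document}
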